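# Minimax testing and estimation for curve registration with nonlinear warps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ curves in Gaussian white noise of level $\sigma$. The registration model asserts that they are time-warped copies of one pattern. The pattern has Hölder smoothness $s$, and the warps are unknown diffeomorphisms of smoothness $\beta>1$, with $\beta\ge s$. For every $n$ and up to logarithmic factors, we show that the minimax separation rate for testing this model and the minimax rate for estimating its pattern are respectively
$$\max\Big\{(\sigma^4/n)^{\frac{s\beta}{4s\beta+\beta+1}},\ \sigma^{\frac{2(s\wedge1)\beta}{2(s\wedge1)\beta+1}}\Big\}\qquad\text{and}\qquad\max\Big\{(\sigma^2/n)^{\frac{s}{2s+1}},\ \sigma^{\frac{2s\beta}{2s\beta+1}}\Big\}.$$
Both rates saturate as curves are added. When $s>1$ and the curves are numerous, the pattern can be estimated polynomially faster than a single warp, and the model is harder to test than to estimate.

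**Keywords:** composite null hypothesis, curve registration, minimax rates, time warping.

## Introduction

### Curve registration

Repeated recordings of one phenomenon, such as growth curves or heartbeats, often show the same features at different times. Curve registration explains this by a single pattern, which each recording runs through at its own speed. Two questions arise. Is this explanation compatible with the data? If it is, how well can the pattern be recovered?

Many methods handle nonlinear changes of time: see Kneip and Gasser [19], Ramsay and Li [23], Wang and Gasser [24], Gervini and Gasser [15] and the survey [22]. The minimax theory has concentrated on shifts, where each curve carries one unknown number. We answer both questions when each curve carries an unknown function.

### Warped curve model

We observe
$$dY_i(t)=f_i(t)\,dt+\sigma\,dW_i(t),\qquad t\in[0,1],\quad i=1,\dots,n,$$
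where the $f_i$ are real and $1$-periodic, the $W_i$ are independent Wiener processes, $n\ge2$, and $\sigma\in(0,1/2]$ is known. We write $\|\cdot\|$ for the $L_2$-norm. For $a>0$ and $k=\lceil a\rceil-1$, put
$$[g]_a=\sup_{x\ne y}\frac{|g^{(k)}(x)-g^{(k)}(y)|}{|x-y|^{a-k}}.$$
The classes of signals and of warps are
$$\mathcal F=\{f\text{ periodic}:\ \|f\|_\infty+[f]_s\le L\},$$
$$\Gamma=\{\mathrm{id}+v:\ v\text{ periodic},\ |v(0)|\le1,\ \|v'\|_\infty\le\tfrac12,\ [v]_\beta\le R\}.$$
The set $\Gamma$ is convex and compact, and it contains every shift of the circle. We assume throughout that $L,R>0$ and
$$\beta>1,\qquad 0<s\le\beta,$$
so that warping preserves smoothness. We put $\underline s=\min(s,1)$.

The *warped curve model* states that $f_i=f\circ\gamma_i$ for one pattern $f$ and some $\gamma_1,\dots,\gamma_n\in\Gamma$. We call $\mathcal O_f=\{f\circ\gamma:\gamma\in\Gamma\}$ the orbit of $f$. Two patterns can produce the same data exactly when their orbits meet, so we compare patterns by
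$$d(f,g)=\inf_{\gamma,\tilde\gamma\in\Gamma}\|f\circ\gamma-g\circ\tilde\gamma\|.$$
The lack of fit of $\mathbf f=(f_1,\dots,f_n)$ is measured by
$$D^2(\mathbf f)=\inf_{g\in L_2}\ \inf_{\gamma_1,\dots,\gamma_n\in\Gamma}\ \frac1n\sum_{i=1}^n\|f_i-g\circ\gamma_i\|^2 .$$

### Minimax testing and estimation

Procedures may be randomized. The hypotheses are
$$\Theta_0=\{\mathbf f\in\mathcal F^n:\ \mathbf f\text{ follows the warped curve model}\},\qquad \Theta_1(\rho)=\{\mathbf f\in\mathcal F^n:\ D(\mathbf f)\ge\rho\}.$$
Fix $\alpha\in(0,1)$. The minimax separation radius $\rho^*$ is the infimum of the $\rho$ for which some test $T$ satisfies
$$\sup_{\Theta_0}\mathbf E\,T+\sup_{\Theta_1(\rho)}\mathbf E(1-T)\le\alpha .$$
The minimax risk for the pattern is
$$r^*=\inf_{\hat f}\ \sup_{f\in\mathcal F}\ \sup_{\gamma_1,\dots,\gamma_n\in\Gamma}\mathbf E\,d(\hat f,f).$$
Without warps, the classical theory [17] gives the orders $(\sigma^4/n)^{s/(4s+1)}$ and $(\sigma^2/n)^{s/(2s+1)}$.

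### Shifted curves

Our starting point is the paper of Collier [10], who studied the testing problem for two curves, shifts and Sobolev balls. He placed the separation rate between $\sigma^{4s/(4s+1)}$ and $(\sigma^2\sqrt{\log\sigma^{-1}})^{2s/(4s+1)}$, using a generalized likelihood ratio test developed with Dalalyan [11]. An unknown shift therefore costs at most a logarithm in that problem.

For estimation, Bigot and Gadat [3] found the minimax rate when the shifts have a known density with polynomially decaying Fourier coefficients. Bontemps and Gadat [7] obtained logarithmic bounds at fixed noise when this density is unknown. Bigot and Gendre [4] proved a bound which reads $(\sigma^2/n)^{s/(2s+1)}+\sigma$ in our notation, under restrictions on $n$, the shifts and the first Fourier coefficient. Band-limited patterns are treated in the literature on multi-reference alignment [1, 13].

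### Composite hypotheses and composite functions

Gayraud and Pouet [14] showed that a null hypothesis of small enough entropy can be tested at the rate of a simple one. Our null hypothesis is too large for this conclusion to hold.

Compositions $f\circ\gamma$ have been estimated by Juditsky, Lepski and Tsybakov [18] and by Baraud and Birgé [2], with rates that involve products of smoothness indices. In the entropy method of [2], the inner function acts with smoothness $\underline s\beta$. That method recovers the composition itself, whereas we only want its outer factor.

### Our contribution

Set
$$\rho_{n,\sigma}=\max\Big\{(\sigma^4/n)^{\frac{s\beta}{4s\beta+\beta+1}},\ \sigma^{\frac{2\underline s\beta}{2\underline s\beta+1}}\Big\},\qquad r_{n,\sigma}=\max\Big\{(\sigma^2/n)^{\frac{s}{2s+1}},\ \sigma^{\frac{2s\beta}{2s\beta+1}}\Big\}.$$
We prove that these are the orders of $\rho^*$ and $r^*$, up to a power of $\log(n/\sigma)$. We know of no published minimax rate for either problem with an infinite-dimensional class of warps. The formulas have three consequences, each up to logarithmic factors.

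1. **Additional curves eventually stop helping.** The pattern can be estimated as well as if the warps were known while $n\le\sigma^{-2(\beta-1)/(2s\beta+1)}$. Beyond this point the rate no longer improves. The obstruction persists when the warps are i.i.d. with a known law.

2. **The pattern is easier to find than the warps.** For $s>1$, the limiting accuracy $\sigma^{2s\beta/(2s\beta+1)}$ is polynomially better than $\sigma^{2\beta/(2\beta+1)}$, the classical limit for estimating one function of smoothness $\beta$.

3. **Testing can be harder than estimation.** For $s>1$, the separation rate never goes below $\sigma^{2\beta/(2\beta+1)}$. With many curves, there are undetectable departures from the model that are much larger than the estimation error within it.

The proofs rest on two observations. The orbit of a pattern is close, after a localization, to a union of few convex sets. In the other direction, small random warps hide the sign of an amplitude-modulated wave, although no warp can reverse that sign.

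### Organization of the paper

Sections 1 and 2 present the test and the estimator. Section 3 gives the lower bounds, and Section 4 discusses the results. The theorems are proved in Sections 5 to 7, with lemmas collected in Section 8.

The letters $c,C$ denote positive constants that depend only on $s,\beta,L,R,\alpha$ and on any auxiliary constant fixed in a statement. We write $\Gamma^{(m)}$ for the set of compositions of at most $m$ elements of $\Gamma$ or their inverses. Two standard facts are used throughout.

**(E)** A set of periodic functions on which $\|\cdot\|_\infty+[\cdot]_a$ is bounded has, for $\varepsilon\le1$, a sup-norm $\varepsilon$-net of log-cardinality at most $C\varepsilon^{-1/a}$ [20].

**(C)** By the chain rule, every $\psi\in\Gamma^{(8)}$ satisfies $c\le\psi'\le C$ and $\|\psi-\mathrm{id}\|_\infty+[\psi]_\beta\le C$. For periodic $g$, we have $c\|g\|\le\|g\circ\psi\|\le C\|g\|$ and $[g\circ\psi]_s\le C[g]_s$.

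## 1. Testing procedure

We regard the data as $\mathbf Y=\mathbf f+\sigma\boldsymbol\xi$, where $\boldsymbol\xi$ is a white noise on $L_2^n$. Let $K=\lceil\rho_{n,\sigma}^{-1/s}\rceil$, and let $V$ be the space of trigonometric polynomials of degree at most $K$. Denote by $P$ the orthogonal projection onto $V^n$. For $\boldsymbol\gamma\in\Gamma^n$, denote by $\Pi_{\boldsymbol\gamma}$ the orthogonal projection onto the $(2K+1)$-dimensional space
$$\{(g\circ\gamma_1,\dots,g\circ\gamma_n):g\in V\}.$$

Let $\Gamma_j$ be a minimal sup-norm $(2^{-j}/K)$-net of $\Gamma$. Let $j^*$ be the least $j\ge0$ such that $(2^{-j}/K)^{\underline s}\le\rho_{n,\sigma}$, and put $\mathcal G=\Gamma_{j^*}^n$. As in [10], we minimize a centred residual over the deformations:
$$S(\boldsymbol\gamma)=\|P\mathbf Y\|^2-\|\Pi_{\boldsymbol\gamma}\mathbf Y\|^2-\sigma^2(n-1)(2K+1),\qquad T_q=\mathbf 1\Big\{\min_{\boldsymbol\gamma\in\mathcal G}S(\boldsymbol\gamma)>q\,n\rho_{n,\sigma}^2\Big\}.$$

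**Theorem 1.** *There are constants $q$ and $C$ such that, for all $n\ge2$ and $\sigma\le1/2$,*
$$\sup_{\Theta_0}\mathbf E\,T_q\le\alpha/2,\qquad\sup_{\Theta_1(C\rho_{n,\sigma})}\mathbf E(1-T_q)\le\alpha/2 .$$

### Heuristic for the performance of the test

Minimizing over the warps fits the noise in two ways. First, it aligns the noises of different curves with each other. At frequency $K$ the warps matter up to precision $1/K$, so this effect is of size $\sigma^2(K\cdot nK^{1/\beta})^{1/2}$.

Second, it aligns the pattern with the noise of each curve. This costs $n\sigma^2$ times the entropy of an orbit at precision $\rho$, which is $\rho^{-1/(\underline s\beta)}$. Comparing both effects with $n\rho^2$, for $K=\rho^{-1/s}$, gives the two terms of $\rho_{n,\sigma}$.

## 2. Estimation procedure

Write $r=r_{n,\sigma}$. The estimator is built from comparisons between two candidate patterns, and the main step is a comparison that uses a single curve.

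**Proposition 1.** *For every $A\ge1$ there is a constant $C_A$ with the following property. If $f,g\in\mathcal F$ and $d(f,g)\ge C_Ar$, there is a rule which chooses between $f$ and $g$ from one observation $dY=F\,dt+\sigma\,dW$. With probability at least $1-\exp(-Ar^2/\sigma^2)$, it chooses $f$ when $F$ is within $L_2$-distance $r$ of $\mathcal O_f$, and it chooses $g$ when $F$ is within distance $r$ of $\mathcal O_g$.*

We then follow the method of Le Cam and Birgé [5]. Let $\mathcal N\subset\mathcal F$ be a minimal sup-norm $r$-net. For each pair $f,g\in\mathcal N$ with $d(f,g)\ge C_Ar$, apply the rule to every curve and decide the comparison by majority, breaking ties arbitrarily. Let $\hat f$ be any element of $\mathcal N$ that loses no comparison, and put $\hat f=0$ if there is none.

**Theorem 2.** *If $A$ is a large enough constant, then for all $n\ge2$ and $\sigma\le1/2$,*
$$\sup_{f\in\mathcal F}\ \sup_{\gamma_1,\dots,\gamma_n\in\Gamma}\mathbf E\,d(\hat f,f)\le C\,r_{n,\sigma}.$$

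### Heuristic for the performance of the estimator

Two convex sets can be told apart by one linear statistic, whatever their dimension. Hence two unions of $N$ convex sets can be told apart at distance $\sigma\sqrt{\log N}$. See Goldenshluger, Juditsky and Nemirovski [16] for tests of this kind.

Let $1<s\le2$. To cover an orbit by *balls* of radius $r$, one must fix the warp up to precision $r$. To approximate it by *convex sets*, precision $\eta=r^{1/s}$ is enough. Indeed, the first-order term of $f\circ(\gamma+\delta)$ is linear in $\delta$, and the remainder is of order $|\delta|^s$. This gives $\log N\approx r^{-1/(s\beta)}$, and so the exponent $s\beta$.

For $s>2$, the remainder $f''\delta^2$ may exceed $\eta^s$. However, near a point where $f''$ is large, $f'$ is also large, and there the data locate the warp more precisely. We use half of the information in the curve for this localization.

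## 3. Lower bounds for the minimax rates

**Theorem 3.** *For all $n\ge2$ and $\sigma\le1/2$,*
$$\rho^*\ge\frac{\rho_{n,\sigma}}{\log^C(n/\sigma)},\qquad r^*\ge\max\Big\{c\,(\sigma^2/n)^{\frac s{2s+1}},\ \frac{\sigma^{2s\beta/(2s\beta+1)}}{\log^C(n/\sigma)}\Big\}.$$

**Corollary.** *The ratios $\rho^*/\rho_{n,\sigma}$ and $r^*/r_{n,\sigma}$ both lie between $\log^{-C}(n/\sigma)$ and $C$.*

Most of Theorem 3 comes from one construction. Put
$$\rho_0=\max\Big\{(\sigma^4/n)^{\frac{s\beta}{4s\beta+\beta+1}},\ \sigma^{\frac{2s\beta}{2s\beta+1}}\Big\}.$$

**Proposition 2.** *Fix $\kappa\in(0,1)$. There are a random function $f$ and i.i.d. warps $\gamma_1,\dots,\gamma_n\in\Gamma$, independent of $f$, with the following properties.*

*(a) For any signs $\epsilon_1,\dots,\epsilon_n$, the law of the data with $f_i=\epsilon_i\,f\circ\gamma_i$ is within total variation distance $\kappa$ of the law with $f_i=f\circ\gamma_i$.*

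*(b) With probability at least $1-\kappa$, we have $\mathcal O_f\subset\mathcal F$ and*
$$\inf_{\psi\in\Gamma^{(8)}}\|f+f\circ\psi\|\ge\rho_0\log^{-C}(n/\sigma).$$

The function $f$ is a sum of wave packets. The warps move each packet by less than its width, but by many periods of its carrier wave.

Narrow-band signals were used as hard instances for a single global shift by Bandeira, Niles-Weed and Rigollet [1]. The remaining part of Theorem 3 uses priors with matching moments, a device of Lepski, Nemirovski and Spokoiny [21] that was applied to convex null hypotheses in [6].

## 4. Discussion

### Model

The upper bounds hold for arbitrary deterministic warps. The warps in Proposition 2 are i.i.d., with mean $\mathrm{id}$ and with the same law under both hypotheses. The saturation of the estimation rate is therefore not caused by ignorance of their law. At fixed $\sigma$, Theorem 3 rules out any convergence faster than a power of $1/\log n$.

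### Why testing can be harder

The null hypothesis asserts that the curves are warped copies of one pattern, and also that the warps lie in $\Gamma$. The alternatives of Proposition 2 change the shape of the curves. The term $\sigma^{2\beta/(2\beta+1)}$, which matters only for $s>1$, comes from warps that are slightly too rough to belong to $\Gamma$. A test has to check this regularity, while an estimator may assume it.

### Future research

We have not determined the exact powers of the logarithms. Our procedures depend on the smoothness parameters and search over exponentially large sets, so adaptation and efficient computation remain open. It would also be useful to treat warps rougher than the pattern, deformations of images, and alternatives separated from a much larger class of warps than $\Gamma$.

## 5. Proof of Theorem 1

Write $\rho=\rho_{n,\sigma}$ and $H=K^{1/\beta}$. We have $\sigma\le\rho\le1$ and $2^{j^*}K\le C\rho^{-1/\underline s}$. By (E) and the definition of $\rho$,
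$$\log|\Gamma_j|\le C2^{j/\beta}H,\qquad\sigma^2\log|\mathcal G|\le Cn\rho^2,\qquad\sigma^2\big(\sqrt{nKH}+nH\big)\le Cn\rho^2.\tag{1}$$

### 5.1. Uniform control of the statistic

Let $\mathbf f\in\mathcal F^n$ and $\Delta(\boldsymbol\gamma)=\|\mathbf f-\Pi_{\boldsymbol\gamma}\mathbf f\|$. We show that, with probability at least $1-\alpha/2$,
$$|S(\boldsymbol\gamma)-\Delta^2(\boldsymbol\gamma)|\le\tfrac12\Delta^2(\boldsymbol\gamma)+C_1n\rho^2\qquad\text{for all }\boldsymbol\gamma\in\mathcal G.\tag{2}$$
For a symmetric operator $U$ of finite rank, put $Z(U)=\langle U\boldsymbol\xi,\boldsymbol\xi\rangle-\operatorname{tr}U$. Then
$$S(\boldsymbol\gamma)-\Delta^2(\boldsymbol\gamma)=-\|\mathbf f-P\mathbf f\|^2+2\sigma\langle P\mathbf f-\Pi_{\boldsymbol\gamma}\mathbf f,\boldsymbol\xi\rangle+\sigma^2Z(P)-\sigma^2Z(\Pi_{\boldsymbol\gamma}).$$
Jackson's theorem [12] gives $\|\mathbf f-P\mathbf f\|^2\le CnK^{-2s}\le Cn\rho^2$.

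By a union bound and (1), with probability at least $1-\alpha/4$ the linear term is bounded in absolute value, for all $\boldsymbol\gamma\in\mathcal G$, by
$$C\big(\Delta(\boldsymbol\gamma)+\sqrt n\rho\big)\sqrt n\rho\le\tfrac12\Delta^2(\boldsymbol\gamma)+Cn\rho^2 .$$

For the quadratic terms we use the Gaussian chaos inequality [9]:
$$\mathbf P\big(|Z(U)|>2\|U\|_{HS}\sqrt x+2\|U\|_{op}\,x\big)\le2e^{-x}.\tag{3}$$
Suppose that $\|\gamma_i-\tilde\gamma_i\|_\infty\le\varepsilon$ for all $i$. For $g\in V$, integration along the segment from $\gamma_i$ to $\tilde\gamma_i$, which lies in $\Gamma$, gives
$$\|g\circ\gamma_i-g\circ\tilde\gamma_i\|\le C\varepsilon\|g'\|\le CK\varepsilon\|g\circ\gamma_i\|.$$
Hence $\|(I-\Pi_{\tilde{\boldsymbol\gamma}})\Pi_{\boldsymbol\gamma}\|_{op}\le CK\varepsilon$. The same holds with the roles exchanged, so $\|\Pi_{\boldsymbol\gamma}-\Pi_{\tilde{\boldsymbol\gamma}}\|_{op}\le CK\varepsilon$.

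Link each element of $\Gamma_j^n$, $j\ge1$, to a nearest element of $\Gamma_{j-1}^n$. The difference of the two projections has operator norm at most $C2^{-j}$. Its rank is at most $4K+2$, so its Hilbert–Schmidt norm is at most $C2^{-j}\sqrt K$.

Apply (3) to these differences with $x_j=C'2^{j/\beta}nH$, to the projections indexed by $\Gamma_0^n$ with $x_0=C'nH$, and to $P$ with $x=C'$. For $C'$ large, with probability at least $1-\alpha/4$,
$$|Z(P)|+\max_{\mathcal G}|Z(\Pi_{\boldsymbol\gamma})|\le C\sqrt{nK}+C\sum_{j\ge0}2^{-j}\big(\sqrt{Kx_j}+x_j\big)\le C\big(\sqrt{nKH}+nH\big).$$
The series converges because $\beta>1$. Together with (1), this proves (2).

### 5.2. First kind error

Under the null hypothesis $f_i=g\circ\gamma_i$, and $g=f_1\circ\gamma_1^{-1}$ satisfies $[g]_s\le C$ by (C). Take $g_K\in V$ with $\|g-g_K\|_\infty\le C\rho$, and take $\tilde\gamma_i\in\Gamma_{j^*}$ nearest to $\gamma_i$. Then
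$$\|f_i-g_K\circ\tilde\gamma_i\|\le C\|\gamma_i-\tilde\gamma_i\|_\infty^{\underline s}+C\rho\le C\rho.$$
So $\Delta^2(\tilde{\boldsymbol\gamma})\le Cn\rho^2$. For $q$ large, the test accepts on the event (2).

### 5.3. Second kind error

We always have $\Delta^2(\boldsymbol\gamma)\ge nD^2(\mathbf f)$. On the event (2), the test therefore rejects as soon as $D^2(\mathbf f)>2(q+C_1)\rho^2$. ∎

## 6. Proof of Theorem 2

Put $\eta=r^{1/s}\le1$ and $z=r^2/\sigma^2$. The definition of $r$ gives
$$z\ge\eta^{-1/\beta}\ge1,\qquad nz\ge r^{-1/s}.\tag{4}$$
Given one curve $Y$ with mean $F$, add and subtract an independent white noise of level $\sigma$. This produces two independent observations $Y'$ and $Y''$ of $F$, each with noise level $\sqrt2\sigma$.

### 6.1. Convex pieces of an orbit

By (E) and (4), $\Gamma$ can be partitioned into cells $G_1,\dots,G_N$ of sup-norm diameter at most $\eta$, with $\log N\le Cz$. Fix $f\in\mathcal F$. We construct from $Y'$ convex sets $\mathcal C_1(f),\dots,\mathcal C_N(f)$, possibly empty, such that:

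(i) every point of every $\mathcal C_k(f)$ is within distance $C_2r$ of $\mathcal O_f$;

(ii) if $\gamma\in G_k$ and $\|F-f\circ\gamma\|\le r$, then $f\circ\gamma\in\mathcal C_k(f)$ with probability at least $1-\frac12e^{-Az}$.

**Case $s\le2$.** Let $\mathcal C_k(f)$ be the convex hull of $\{f\circ\gamma:\gamma\in G_k\}$. Then (ii) is trivial. A convex combination $\bar\gamma=\sum p_l\gamma_l$ of elements of $G_k$ belongs to $\Gamma$, and
$$\Big|\sum p_l\,f\circ\gamma_l-f\circ\bar\gamma\Big|\le L\eta^s=Lr .$$
For $s\le1$ this is the Hölder condition. For $1<s\le2$ it follows from Taylor's formula at $\bar\gamma(t)$, since the linear terms cancel. This proves (i).

**Case $s>2$.** Fix $\gamma_0\in G_k$ and define
$$w(t)=\max\Big\{1,\ \eta^{1-s}\sup_{|x-\gamma_0(t)|\le\eta}|f'(x)|\Big\},\qquad a(t)=\sup_{|x-\gamma_0(t)|\le\eta}|f''(x)|.\tag{5}$$
For $j\ge0$, let $E_j=\{t\in[0,1]:2^j\le w(t)<2^{j+1}\}$ and $r_j=2^{j/(2\beta+1)}r$. Only finitely many $E_j$ are nonempty. For $\gamma,\tilde\gamma\in G_k$, we have on $E_j$
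$$|f\circ\gamma-f\circ\tilde\gamma|\le2^{j+1}\eta^{s-1}\|\gamma-\tilde\gamma\|_\infty .$$
A net of $G_k$ of radius $2^{-2\beta j/(2\beta+1)}\eta$ therefore yields a $2r_j$-net of $\{f\circ\gamma:\gamma\in G_k\}$ in $L_2(E_j)$. By (E) and (4), its log-cardinality is at most $C2^{2j/(2\beta+1)}z=Cr_j^2/\sigma^2$.

Let $\hat F_j$ be the maximum likelihood estimator over this net, computed from the restriction of $Y'$ to $E_j$. Apply Lemma 1 with $x=(A+2)z+j$, and note that $\sigma^2x\le Cr_j^2$. Under the assumption of (ii), with probability at least $1-\frac12e^{-Az}$,
$$\|\hat F_j-f\circ\gamma\|_{L_2(E_j)}\le C_3r_j\qquad\text{for all }j.\tag{6}$$
Let $\hat G_k$ be the set of all $\gamma\in G_k$ satisfying (6), and let $\mathcal C_k(f)$ be the convex hull of $\{f\circ\gamma:\gamma\in\hat G_k\}$. Then (ii) holds.

For $\gamma,\tilde\gamma\in\hat G_k$,
$$\|w^{-1/\beta}(f\circ\gamma-f\circ\tilde\gamma)\|^2\le C\sum_{j\ge0}2^{-2j/\beta}r_j^2\le Cr^2 .$$
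Lemma 2 then gives $\|a\,(\gamma-\tilde\gamma)^2\|\le Cr$. If $\bar\gamma=\sum p_l\gamma_l$ is a convex combination of elements of $\hat G_k$, Taylor's formula yields
$$\Big|\sum p_l\,f\circ\gamma_l-f\circ\bar\gamma\Big|\le\frac a2\sum_lp_l(\gamma_l-\bar\gamma)^2=\frac a4\sum_{l,m}p_lp_m(\gamma_l-\gamma_m)^2 .$$
The right-hand side has norm at most $Cr$, and $\bar\gamma\in\Gamma$. This proves (i).

### 6.2. Proposition 1

Construct the sets $\mathcal C_k(f)$ and $\mathcal C_l(g)$ from $Y'$, and discard the empty ones. They take finitely many values, so no question of measurability arises.

By (i), $\mathcal C_k(f)$ and $\mathcal C_l(g)$ are at distance at least $2br$, where $b=C_A/2-C_2$. Hence there is an affine functional $\Lambda_{kl}$, with linear part of norm one, which is at least $br$ on $\mathcal C_k(f)$ and at most $-br$ on $\mathcal C_l(g)$. The rule chooses $f$ if there is a $k$ such that $\Lambda_{kl}(Y'')>0$ for all $l$. Otherwise it chooses $g$.

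Suppose that $F$ is within distance $r$ of some $\mathcal C_k(f)$. Choosing $g$ then requires $\Lambda_{kl}(Y'')\le0$ for this $k$ and some $l$. Suppose instead that $F$ is within distance $r$ of some $\mathcal C_l(g)$. Choosing $f$ then requires $\Lambda_{kl}(Y'')>0$ for this $l$ and some $k$.

Given $Y'$, each of these events has probability at most $Ne^{-(b-1)^2z/4}$. This is at most $\frac12e^{-Az}$ when $C_A$ is large. Adding the probability in (ii) completes the proof. ∎

### 6.3. Risk of the estimator

Let $f$ be the true pattern, and let $f_0\in\mathcal N$ satisfy $\|f-f_0\|_\infty\le r$. Every $f_i$ is within distance $r$ of $\mathcal O_{f_0}$. So $f_0$ loses a given comparison with probability at most $2^ne^{-Anz/2}$.

By (E) and (4), $\log|\mathcal N|\le Cnz$. For $A$ large, the probability that $f_0$ loses any comparison is therefore at most $e^{-nz}\le\exp(-r^{-1/s})\le Cr$.

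If $f_0$ loses no comparison, then neither does $\hat f$, so these two were not compared with each other. Thus $d(\hat f,f_0)<C_Ar$ and $d(\hat f,f)\le(C_A+1)r$. In all cases $d(\hat f,f)\le2L$, and the theorem follows. ∎

## 7. Proof of Theorem 3

In this section $\lambda=\max\{\lambda_0,\log(n/\sigma)\}$ and $k=\lceil\lambda^2\rceil$, where the constant $\lambda_0$ is chosen large after all the others. Since $\log(n/\sigma)\ge\log4>1$, both $\lambda$ and any constant are bounded by fixed powers of $\log(n/\sigma)$.

Let $\varphi(x)=\exp\big(1-1/(1-4x^2)\big)$ for $|x|<1/2$, and $\varphi(x)=0$ elsewhere. Then $\varphi(0)=1$ and $\varphi(x)\le e^{-4x^2}$. Cauchy's estimates, on discs of radius proportional to the distance to $\pm1/2$, give the classical bound
$$\|\varphi^{(j)}\|_\infty\le(Cj^2)^j,\qquad j\ge1.\tag{7}$$

### 7.1. Construction for Proposition 2

With a large constant $C_4\ge1$, set
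$$H=\big\lceil\lambda^{100/(\beta-1)}\rho_0^{-1/(s\beta)}\big\rceil,\quad M=\lceil C_4H^{\beta-1}\rceil,\quad B=5MH,\quad Q=\lambda^9,\quad a=\lambda^{-2}(QB)^{-s}.$$
Then $\log(nB)\le C\lambda$ and $\lambda^{-C}\rho_0\le a\le\rho_0$. With $H_0=\rho_0^{-1/(s\beta)}\le H$, the definition of $\rho_0$ reads
$$\rho_0^2=\sigma^2\max\big\{H_0,\ (H_0^{\beta+1}/n)^{1/2}\big\}.$$
Consequently $\vartheta=a^2/(B\sigma^2)$ satisfies
$$\vartheta M\le\max\{1,\sqrt{M/n}\}.\tag{8}$$

Cut $[0,1]$ into $H$ equal blocks, and each block into $5M$ cells of length $1/B$. Let the $t_m$ be the centres of the cells lying in the middle fifth of a block. There are $B/5$ of them. With i.i.d. standard Gaussian variables $\zeta_m$, define periodic functions by
$$g(x)=\varphi(x)\cos(Qx),\qquad g_m(t)=g\big(B(t-t_m)\big)\ \text{ on }[0,1],\qquad f=a\sum_m\zeta_mg_m .$$

Fix a smooth function $\chi$ with values in $[0,1]$, supported in $(0,1)$ and equal to $1$ on $[1/5,4/5]$. Let the $\delta_{ib}$ be i.i.d. with density $\tilde\varphi=\varphi/\int\varphi$, and put
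$$\gamma_i(t)=t+\frac1B\sum_{b=0}^{H-1}\delta_{ib}\,\chi(Ht-b),\qquad t\in[0,1].$$
Since $B\ge C_4H^\beta$, these warps belong to $\Gamma$ when $C_4$ is large. They move points by at most $1/(10H)$. So on block $b$ we have exactly
$$f\circ\gamma_i(t)=a\sum_m\zeta_m\,g\big(B(t-t_m)+\delta_{ib}\big),$$
where the sum runs over the $M$ packets of that block.

### 7.2. Proposition 2(a)

The data from different blocks are independent. We show that changing the sign of one curve $i$ on one block $b$ changes the law by at most $Ce^{-k}$ in total variation, whatever the other signs are. This suffices, because $CnHe^{-k}\le\kappa$ for $\lambda_0$ large.

Let $U(\delta,\theta)$ be the linear map from $\mathbb R^M$ to $L_2$ of the block, with columns
$$t\mapsto\sqrt B\,\varphi\big(B(t-t_m)+\delta\big)\cos\big(QB(t-t_m)+\theta\big).$$
After division by $\sigma$, the mean of curve $i$ on the block is $\sqrt\vartheta\,U(\delta_{ib},Q\delta_{ib})\zeta$. Changing its sign adds $\pi$ to the second argument. The columns have disjoint supports, so $\|\partial_\delta^jU\|_{op}\le\|\varphi^{(j)}\|_\infty$ for $j\ge0$.

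Condition on $\delta_{i'b}$ for all $i'\ne i$, and let the arguments $(\delta,\theta)$ of curve $i$ vary freely. Project each curve onto a finite-dimensional subspace. This does not increase the operator norms, and total variation is the supremum over such projections.

After integration over $\zeta$, the data of the block, divided by $\sigma$, have a centred Gaussian density $p(\cdot;\delta,\theta)$ with covariance
$$\Sigma=I+\vartheta\,\mathbf U\mathbf U^*,$$
where $\mathbf U$ stacks the $n$ maps. We have $\|\Sigma^{-1/2}\mathbf U\|_{op}\le\mu$, where $\mu=\min(\sqrt n,\vartheta^{-1/2})$. By (8), $\mu\ge1$ and $\vartheta\sqrt M\mu\le1$.

Only the component of $\mathbf U$ belonging to curve $i$ depends on $\delta$. In Leibniz's formula for $\partial_\delta^j(\mathbf U\mathbf U^*)$ with $j\ge1$, every term has rank at most $M$ and at most one undifferentiated factor. So (7) gives, for $1\le j\le k$,
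$$\|\Sigma^{-1/2}(\partial_\delta^j\Sigma)\Sigma^{-1/2}\|_{HS}\le\vartheta\sqrt M\,\mu\,(Ck^2)^j\le(Ck^2)^j .$$
By Lemma 3, Leibniz's formula and (7), uniformly in $\delta$ and $\theta$,
$$\big\|\partial_\delta^k\big(\tilde\varphi(\delta)\,p(\cdot;\delta,\theta)\big)\big\|_{L_1}\le(C_5k^4)^k.\tag{9}$$

Expand $p(y;\delta,\theta)=\sum_{l\in\mathbb Z}p_l(y;\delta)e^{\mathrm il\theta}$. Each $p_l$ also satisfies (9). The difference of the two densities to be compared is
$$\int\tilde\varphi(\delta)\big[p(y;\delta,Q\delta)-p(y;\delta,Q\delta+\pi)\big]d\delta=2\sum_{l\text{ odd}}\int\tilde\varphi(\delta)\,p_l(y;\delta)\,e^{\mathrm ilQ\delta}\,d\delta .$$
Integrate by parts $k$ times. There are no boundary terms, so the $L_1$-norm is at most
$$2\sum_{l\text{ odd}}\Big(\frac{C_5k^4}{|l|Q}\Big)^k\le Ce^{-k},$$
because $Q=\lambda^9\ge eC_5k^4$ for $\lambda_0$ large. ∎

### 7.3. Proposition 2(b)

With probability at least $1-Be^{-\lambda^2/2}\ge1-\kappa/2$, all the $|\zeta_m|$ are at most $\lambda$. On this event,
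$$\|f\|_\infty+[f]_s\le Ca\lambda(QB)^s=C/\lambda,\qquad\|f'\|_\infty\le Ca\lambda QB.\tag{10}$$
In particular, $\mathcal O_f\subset\mathcal F$ by (C).

The highest peak of $g$ exceeds the depth of its deepest trough. Indeed, $g(x)<0$ forces $|x|\ge\pi/(2Q)$, so $g\ge-1+Q^{-2}$ everywhere. On the other hand, $g(x)\ge1-Q^{-2}/2$ for $|x|\le Q^{-2}/2$. For any $\psi$, it follows that $g_m+g_m\circ\psi\ge Q^{-2}/2$ on an interval of length $Q^{-2}/B$. Hence
$$\mathbf E\|f+f\circ\psi\|^2=a^2\sum_m\|g_m+g_m\circ\psi\|^2\ge a^2Q^{-6}/20 .$$

For $\psi\in\Gamma^{(8)}$, the map $\zeta\mapsto\|f+f\circ\psi\|$ is Lipschitz with constant $CaB^{-1/2}$. Its variance is thus at most $Ca^2/B$. Since $B\ge\lambda^{100}$, its mean is at least $aQ^{-3}/5$. Gaussian concentration [9] gives
$$\mathbf P\big(\|f+f\circ\psi\|\le aQ^{-3}/10\big)\le\exp(-cBQ^{-6})=\exp(-c\lambda^{-54}B).$$

Take a net of $\Gamma^{(8)}$ of radius $c'/(\lambda Q^4B)$. Since $B^{1-1/\beta}\ge\lambda^{100}$, its log-cardinality is at most $C\lambda^{37}B^{1/\beta}\le C\lambda^{-63}B$. So with probability at least $1-\kappa/2$, we have $\|f+f\circ\psi\|>aQ^{-3}/10$ on the whole net.

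For $c'$ small, (10) extends this bound to all of $\Gamma^{(8)}$, with $1/20$ in place of $1/10$. Finally, $aQ^{-3}\ge\lambda^{-C}\rho_0$. ∎

### 7.4. Lower bound for estimation

**The saturation term.** Suppose that an estimator has maximal risk less than $r$. Apply Proposition 2 with $2n$ curves and $\kappa=0.1$. We compare the case where all signs are positive with the case where the last $n$ signs are negative. Let $\hat f_1$ and $\hat f_2$ be the estimates computed from the two halves of the sample, and put
$$Z=\inf_{\psi\in\Gamma^{(4)}}\|\hat f_1-\hat f_2\circ\psi\|.$$

By Markov's inequality, in either case there is an event of probability at least $0.7$ on which (b) holds and both estimates are within $d$-distance $10r$ of their patterns. On this event there are $\psi_1,\psi_2\in\Gamma^{(2)}$ such that
$$\|\hat f_1-f\circ\psi_1\|\le Cr,\qquad\|\hat f_2\mp f\circ\psi_2\|\le Cr .$$
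In the first case this gives $Z\le Cr$. In the second, (b) gives $Z\ge\lambda^{-C}\sigma^{2s\beta/(2s\beta+1)}-Cr$.

By (a), the event $\{Z\le Cr\}$ still has probability at least $0.6$ in the second case. Since $0.6+0.7>1$, the two bounds on $Z$ must be compatible. Thus $r\ge\lambda^{-C}\sigma^{2s\beta/(2s\beta+1)}$.

**The classical term.** Take all warps equal to the identity, and now let $B=\lceil C_6(n/\sigma^2)^{1/(2s+1)}\rceil$. For $\omega$ uniform in $\{\pm1\}^B$, extended periodically, put
$$f_\omega(t)=cB^{-s}\sum_m\omega_m\varphi(Bt-m),$$
which belongs to $\mathcal F$ for $c$ small.

If $d(\hat f,f_\omega)\le c'B^{-s}$, then $\|\hat f-f_\omega\circ\psi\|\le Cc'B^{-s}$ for some $\psi$ in a fixed $(c'/B)$-net of $\Gamma^{(2)}$. For $c'$ small, two vectors $\omega$ that satisfy this with the same $\psi$ differ in at most $B/10$ places. Each $\psi$ therefore accounts for at most $2^{B/2}$ vectors.

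For $C_6$ large, the net has at most $\exp(CB^{1/\beta})\le2^{B/10}$ elements. So $\hat f$ is this close to at most $2^{0.6B}$ of the $f_\omega$. The mutual information between $\omega$ and the data is at most $n\max_\omega\|f_\omega\|^2/(2\sigma^2)\le CB/C_6$. Fano's inequality for lists gives
$$\mathbf P\big(d(\hat f,f_\omega)\le c'B^{-s}\big)\le\frac{CB/C_6+\log2}{0.4\,B\log2}\le\frac12$$
for $C_6$ large. Hence $r^*\ge c(\sigma^2/n)^{s/(2s+1)}$.

### 7.5. Lower bound for testing: changes of shape

Fix $\kappa=(1-\alpha)/4$. Suppose that two priors give mass at least $1-\kappa$ to $\Theta_0$ and $\Theta_1(\rho)$ respectively, and that the resulting laws are within $\kappa$ in total variation. Then every test has total error at least $1-3\kappa>\alpha$, and so $\rho^*\ge\rho$.

Since $\rho_{n,\sigma}=\max\{\rho_0,\sigma^{2\beta/(2\beta+1)}\}$, we treat these two quantities in turn. In both cases we bound from below, for every odd $i<n$, the quantity
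$$e_i=\|f_i-h\circ\tilde\gamma_i\|+\|f_{i+1}-h\circ\tilde\gamma_{i+1}\|,\tag{11}$$
uniformly over $h\in L_2$ and $\tilde\gamma_i,\tilde\gamma_{i+1}\in\Gamma$. The same bound then holds for $D(\mathbf f)$, up to a constant factor.

For the first quantity, use Proposition 2 with all signs positive under the null and with $\epsilon_i=(-1)^i$ under the alternative. Eliminating $h$ in (11) gives $\|f+f\circ\psi\|\le Ce_i$ for some $\psi\in\Gamma^{(4)}$. By (a) and (b), $\rho^*\ge\lambda^{-C}\rho_0$.

### 7.6. Lower bound for testing: rough warps

Put $\beta_1=\min(\beta-1,1)$ and
$$\varepsilon=k^{-2},\qquad\ell=\varepsilon^{(\beta+4)/\beta_1},\qquad J=\big\lceil\lambda^2\varepsilon^{-2}\ell^{-1}\sigma^{-2/(2\beta+1)}\big\rceil .$$

**The priors.** Let $\phi$ be a smooth function supported in $[-\tau,\tau]$, with $[\phi]_\beta=R$. Its derivative of order $\lceil\beta\rceil-1$ is bounded by $R\tau^{\beta-\lceil\beta\rceil+1}$, and the supports of its integer translates are at least $1-2\tau$ apart. So for a small enough constant $\tau<1/4$,
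$$\Big[\sum_m\theta_m\phi(\cdot-m)\Big]_\beta\le R\sup_m|\theta_m| .$$
With coefficients $\theta_{im}$ that are $J$-periodic in $m$, set
$$v_i(t)=J^{-\beta}\sum_m\theta_{im}\phi(Jt-m),\qquad\gamma_i=\mathrm{id}+v_i,\qquad f_i=b\sin(2\pi\gamma_i).$$
The constant $b>0$ is chosen so that $f_i\in\mathcal F$ whenever all $|\theta_{im}|\le2$. For such coefficients, $\|v_i'\|_\infty\le CJ^{1-\beta}\le C\ell^{\beta_1}$.

Take the $\theta_{im}$, $0\le m<J$, to be i.i.d. with the law $\nu_0$ of Lemma 4 under the null, and with the law $\nu_1$ under the alternative. Under $\nu_0$ we have $\gamma_i\in\Gamma$, so $\mathbf f\in\Theta_0$.

**The two laws are close.** Consider one curve on one cell $\{|Jt-m|\le1/2\}$. Let $u_\theta$ be the difference between its means for $\theta_{im}=\theta$ and for $\theta_{im}=0$. The likelihood ratio
$$\exp\Big(\frac1\sigma\int u_\theta\,dW-\frac1{2\sigma^2}\int u_\theta^2\Big)$$
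extends to an entire function of $\theta$ with values in $L_1$, and its norm is $\exp(\|\operatorname{Im}u_\theta\|^2/2\sigma^2)$.

For complex $|\theta|\le4$ we have $\|u_\theta\|\le CJ^{-\beta-1/2}\le\sigma$, so this norm is at most $2$. By Cauchy's formula, the $j$-th Taylor coefficient has norm at most $2\cdot4^{-j}$. The laws $\nu_0$ and $\nu_1$ are supported in $[-2,2]$ and share their first $k$ moments. The total variation distance on the cell is therefore at most $C2^{-k}$. For the whole sample it is at most $CnJ2^{-k}\le\kappa$.

**The alternative is far from the model.** For a pair of curves $(i,i+1)$, call the cell $m$ *marked* if $\theta_{im}=-\theta_{i+1,m}=1+\varepsilon$. Under $\nu_1$, cells are marked independently with probability at least $c\varepsilon^2$. By Chernoff's bound, outside an event of probability at most $nJ\exp(-c\varepsilon^2\ell J)\le\kappa$, every arc of length $\ell/4$ contains at least $c\varepsilon^2\ell J$ marked cells, for every pair. Assume that this holds. We bound $e_1$, the other pairs being identical.

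Let $\psi=\tilde\gamma_2^{-1}\circ\tilde\gamma_1$, and put $x=\gamma_2\circ\psi-\gamma_1$ and $y=\gamma_2\circ\psi+\gamma_1$. Eliminating $h$ in (11) gives
$$2b\,\|\sin(\pi x)\cos(\pi y)\|=\|f_2\circ\psi-f_1\|\le Ce_1 .$$
Since $\int_0^1\tilde\gamma_2'=1$, there is a point $t_0$ with $\tilde\gamma_2'(t_0)=1$. Since $c\le y'\le C$, we have $|\cos(\pi y)|\ge c\ell$ throughout the first or the last quarter of $[t_0,t_0+\ell]$. Call this quarter $I$.

The function $x$ varies by at most $C\ell\le1/4$ on $I$. We may add an integer to $\tilde\gamma_1$, which changes neither $e_1$ nor $[\tilde\gamma_1]_\beta$, so that $|x|\le3/4$ on $I$. Then $|x|\le C|\sin(\pi x)|$ on $I$, and
$$\|x\|_{L_2(I)}\le Ce_1/\ell.\tag{12}$$

Let $\Phi=\tilde\gamma_2\circ\gamma_2^{-1}$, so that $\tilde\gamma_1=\Phi\circ(\gamma_1+x)$ and $\tilde\gamma_2=\Phi\circ\gamma_2$. The derivative $\Phi'$ is bounded, and $|\Phi'-1|\le C\ell^{\beta_1}=C\varepsilon^{\beta+4}$ within distance $C\ell$ of $t_0$. Hence, on $I$,
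$$\big|(\tilde\gamma_1-\tilde\gamma_2)-(v_1-v_2)\big|\le C|x|+C\varepsilon^{\beta+4}J^{-\beta}.\tag{13}$$

On a marked cell, $v_1-v_2=2(1+\varepsilon)J^{-\beta}\phi(J\cdot-m)$, whereas $[\tilde\gamma_1-\tilde\gamma_2]_\beta\le2R$. By Lemma 5 and rescaling, the left-hand side of (13) has $L_2$-norm at least $c\varepsilon^{\beta+3}J^{-\beta-1/2}$ on this cell. For $\lambda_0$ large, the same bound holds for $x$ with a smaller $c$.

Summing over the marked cells in $I$ and using (12), we get
$$e_1\ge c\,\varepsilon^{\beta+4}\ell^{3/2}J^{-\beta}\ge\lambda^{-C}\sigma^{2\beta/(2\beta+1)} .$$
This completes the proof of Theorem 3. ∎

## 8. Lemmas

**Lemma 1.** *Let $F$ be observed in white noise of level $\sigma$, and let $\hat F$ maximize the likelihood over a finite set $\mathcal M$. For $x>0$, with probability at least $1-e^{-x}$,*
$$\|\hat F-F\|\le C\Big(\min_{G\in\mathcal M}\|G-F\|+\sigma\sqrt{\log|\mathcal M|+x}\Big).$$

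*Proof.* Let $G$ attain the minimum, and let $\xi$ be the noise. Then $\|\hat F-F\|^2\le\|G-F\|^2+2\sigma\langle\xi,\hat F-G\rangle$. With probability at least $1-e^{-x}$, a union bound shows that the scalar product is at most $\|\hat F-G\|\sqrt{2(\log|\mathcal M|+x)}$. It remains to use the triangle inequality and solve the resulting quadratic inequality. ∎

**Lemma 2.** *Let $2<s\le\beta$, $f\in\mathcal F$ and $\eta\le1$. Let $\gamma_0,\gamma,\tilde\gamma\in\Gamma$ be at mutual sup-distances at most $\eta$, and define $w$ and $a$ by (5). Then*
$$\|a\,(\gamma-\tilde\gamma)^2\|\le C\eta^s+C\,\|w^{-1/\beta}(f\circ\gamma-f\circ\tilde\gamma)\| .$$

*Proof.* We use two inequalities for a polynomial $p$ of degree at most $m$ on an interval $I$ [8]:

- Markov's inequality, $\sup_I|p'|\le2m^2|I|^{-1}\sup_I|p|$;
- Remez's inequality, $\sup_I|p|\le(4|I|/|E|)^m\sup_E|p|$ for measurable $E\subset I$.

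The second one yields a constant $c_1>0$ with the following property.

**(P)** If $g$ is uniformly within $c_1\sup_I|g|$ of a polynomial of degree at most $\beta$ on $I$, then $|g|\ge c_1\sup_I|g|$ outside a subset of measure at most $|I|/32$.

Put $\delta=\gamma-\tilde\gamma$ and $u=f\circ\gamma-f\circ\tilde\gamma$. We prove the pointwise bound
$$a\,\delta^2\le C_0\eta^s+C\,\mathrm M(w^{-1/\beta}u),\tag{14}$$
where $\mathrm M$ is the Hardy–Littlewood maximal operator. The lemma follows because $\mathrm M$ is bounded on $L_2$ of the circle.

*Choice of a scale.* Fix $t$, and write $a=a(t)$ and $\delta_0=|\delta(t)|\le\eta$. We may assume that $a\delta_0^2>C_0\eta^s$. Since $a\le L$, this implies $a>C_0\eta^{s-2}$ and $\delta_0^2>C_0\eta^s/L$. Set
$$h=c_0\min\{a^{1/(s-2)},\ \delta_0^{1/\beta}\}.$$
We choose first $c_0$ small and then $C_0$ large. Because $s\le\beta$,
$$h/\eta\ge c_0\min\big\{C_0^{1/(s-2)},\ (C_0/L)^{1/(2\beta)}\big\},$$
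so $\eta/h$ can be made as small as needed.

Choose $x_0$ with $|x_0-\gamma_0(t)|\le\eta$ and $|f''(x_0)|=a$. Let
$$I=[x_0-2h,x_0+2h],\qquad I'=[t-h,t+h],\qquad S=\sup_I|f'| .$$
Since $\gamma_0'\le3/2$ and $\eta\le h/4$, the interval $I$ contains the $\eta$-neighbourhood of $\gamma_0(I')$.

*The slope is large.* Let $p$ be the Taylor polynomial of $f'$ at $x_0$, of degree $\lceil s\rceil-2$. On $I$,
$$|f'-p|\le Ch^{s-1}\le Cc_0^{s-2}ah,\qquad|f''-p'|\le Cc_0^{s-2}a .$$
Markov's inequality gives $ah=|p'(x_0)|\,h\le C(S+c_0^{s-2}ah)$. For $c_0$ small, it follows that
$$S\ge c\,ah,\qquad\sup_I|f'-p|\le c_1S,\qquad\sup_I|f''|\le CS/h .$$
By (P) and $\gamma_0'\ge1/2$, we have $|f'(\gamma_0(t'))|\ge c_1S$ for all $t'\in I'$ outside a set of measure $h/4$. For these $t'$,
$$|f'(x)|\ge c_1S-CS\eta/h\ge c_1S/2\qquad\text{whenever }|x-\gamma_0(t')|\le\eta .$$
The mean value theorem then gives $|u(t')|\ge c_1S|\delta(t')|/2$.

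*The displacement is large.* On $I'$, the function $\delta$ is within $Ch^\beta\le Cc_0^\beta\delta_0$ of its Taylor polynomial at $t$. By (P), $|\delta|\ge c_1\delta_0$ on $I'$ outside a set of measure $h/16$.

*Conclusion.* For $C_0$ large we have $S\ge c\,ah\ge\eta^{s-1}$, and hence $w\le S\eta^{1-s}$ on $I'$. Averaging over $I'$, we obtain
$$\mathrm M(w^{-1/\beta}u)(t)\ge c\,\eta^{(s-1)/\beta}S^{1-1/\beta}\delta_0\ge c\,\eta^{(s-1)/\beta}(ah)^{1-1/\beta}\delta_0 .$$
To get (14), it remains to check that
$$X=\frac{\delta_0}h\Big(\frac{ah}{\eta^{s-1}}\Big)^{1/\beta}$$
is bounded.

- If $h=c_0a^{1/(s-2)}$, then $X\le C(\eta/h)^{1-(s-1)/\beta}\le C$.
- If $h=c_0\delta_0^{1/\beta}$, then $\delta_0/h\le C\eta^{1-1/\beta}$ and $ah\le C$, so $X\le C\eta^{1-s/\beta}\le C$. ∎

**Lemma 3.** *Let $p_\delta$ be the centred Gaussian density with a smooth positive definite covariance matrix $\Sigma(\delta)$. If $\|\Sigma^{-1/2}\Sigma^{(j)}\Sigma^{-1/2}\|_{HS}\le A^j$ for $1\le j\le k$, then $\|\partial_\delta^jp_\delta\|_{L_1}\le(Ak^2)^j$ for $0\le j\le k$.*

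*Proof.* Apply Faà di Bruno's formula to the characteristic function. It gives
$$\partial_\delta^jp_\delta=\sum_{\mathcal P}\ \prod_{E\in\mathcal P}\Big(\tfrac12\sum_{l,m}\Sigma^{(|E|)}_{lm}\partial_{y_l}\partial_{y_m}\Big)p_\delta ,$$
where $\mathcal P$ runs over the at most $j^j$ partitions of $\{1,\dots,j\}$.

Change variables by $\Sigma^{-1/2}$. A term with $m$ factors becomes the standard Gaussian density multiplied by $2^{-m}\langle T,\mathrm H_{2m}\rangle$. Here $\mathrm H_{2m}$ is the Hermite tensor of order $2m$, and $T$ is a tensor of Euclidean norm at most $A^j$.

Orthogonality of the Hermite polynomials gives $\mathbf E\langle T,\mathrm H_{2m}\rangle^2\le(2m)!\,\|T\|^2$. So each term has $L_1$-norm at most $2^{-m}\sqrt{(2m)!}\,A^j\le j^jA^j$. ∎

**Lemma 4.** *Let $k\ge1$ and $\varepsilon=k^{-2}$. There are probability measures $\nu_0$ on $[-1,1]$ and $\nu_1$ on $[-2,2]$, with the same moments up to order $k$, such that $\nu_1$ gives mass at least $c\varepsilon$ to each of the points $\pm(1+\varepsilon)$.*

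*Proof.* Let $\nu_0$ be uniform, let $P_j$ be the Legendre polynomials, and put
$$q=\sum_{j\le k}(2j+1)P_j(1+\varepsilon)P_j .$$
Then $\int pq\,d\nu_0=p(1+\varepsilon)$ for every polynomial $p$ of degree at most $k$. We have $|P_j|\le1$ on $[-1,1]$, and $0\le P_j(x)\le(x+\sqrt{x^2-1})^j$ for $x\ge1$. Thus $|q|\le e^3(k+1)^2$ on $[-1,1]$.

Let $\mu=1/(2e^3(k+1)^2)$. Let $\nu_1$ be the sum of the measure with density $1-\mu q(x)-\mu q(-x)$ with respect to $\nu_0$ and of two atoms of mass $\mu$ at $\pm(1+\varepsilon)$. It has the required properties. ∎

**Lemma 5.** *Let $\phi$ be a fixed smooth function supported in $(-1/4,1/4)$, with $[\phi]_\beta=R$. If $[g]_\beta\le R$ and $0<\varepsilon\le1$, then*
$$\|(1+\varepsilon)\phi-g\|_{L_2[-1/2,1/2]}\ge c\,\varepsilon^{\beta+3}.$$

*Proof.* Denote the left-hand side by $X$. Let $[\cdot]'$ be the seminorm $[\cdot]_\beta$ computed on $[-1/4,1/4]$, so that $[\phi]'=R$. Let $\omega_u$ be a standard nonnegative mollifier supported in $[-u,u]$, with $u\le1/4$. Then
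$$[\phi*\omega_u]'\ge R-Cu,\qquad[g*\omega_u]'\le R,\qquad\big[((1+\varepsilon)\phi-g)*\omega_u\big]'\le Cu^{-\lceil\beta\rceil-1/2}X .$$
The first bound uses the smoothness of $\phi$. The last one follows by putting $\lceil\beta\rceil$ derivatives on $\omega_u$ and applying the Cauchy–Schwarz inequality.

The triangle inequality now gives $\varepsilon R-Cu\le Cu^{-\lceil\beta\rceil-1/2}X$. Taking $u$ to be a small multiple of $\varepsilon$ concludes the proof. ∎
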